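\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\y}{\mathcal{Y}}
\newcommand{\z}{\mathcal{Z}}

\begin{document}

\title{Singular monopoles by Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Norbury proved that the moduli space of singular monopoles on a
surface times an interval is homeomorphic to a space of Hecke modifications,
as Kapustin and Witten had predicted. We give a short proof, for every compact
gauge group, in which the monopole is obtained by following an ordinary
differential equation for unit time.
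\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset U(n)$ be a compact Lie group with complexification
$G^c\subset GL(n,\bc)$. A connection $A$ on a $G$-bundle $E$ over a 3-manifold
and a section $\Phi$ of $\ad E$ form a \emph{monopole} if they obey the
Bogomolny equation $F_A=*d^A\Phi$. Our 3-manifold is $Y=\Sigma\times[0,1]$,
where $\Sigma$ is a closed connected Riemann surface and
$ds^2=4\rho(z,\bar z)|dz|^2+dt^2$. In terms of the operators
$D_\pm=\partial_t^A\pm i\Phi$ the equation has a complex part and a real part:
\begin{equation}\label{eq:bog}
[\partial^A_{\bar z},D_-]=0,\qquad
\mu(A,\Phi):=\tfrac12\left(\rho^{-1}[\partial_z^A,\partial^A_{\bar z}]
+[D_+,D_-]\right)=0.
\end{equation}

We allow singularities on a finite set $S$ of interior points $y_i=(z_i,t_i)$,
$i=1,\dots,k$, with distinct $z_i$, and write $r$ for the distance to $S$. The
singularities are those of Kronheimer and Pauly \cite{Kro,Pau}. A \emph{local
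model} at $y_i$ is a Hopf quotient $\pi:B^4\to B^4/U(1)=B^3\subset Y$, whose
fixed point lies over $y_i$, with a smooth metric on $B^4$ of the form
\begin{equation}\label{eq:gh}
V\,ds^2+V^{-1}\omega^2.
\end{equation}
Here $\omega$ is an invariant 1-form taking the value $1$ on the generator $\xi$
of the action, $d\omega=*dV$, and $2rV\to1$ as $r\to0$. The \emph{lift} of a pair
$(A,\Phi)$ is the connection $\tilde A=\pi^*A-\psi\,\omega$, where
$\psi=V^{-1}\Phi$. In
\[
F_{\tilde A}=(F_A-*d^A\Phi)+(V{*d^A\psi}-d^A\psi\wedge\omega)
\]
the second bracket is anti-self-dual and the first is pulled back from $Y$, so
$\tilde A$ is anti-self-dual exactly when $(A,\Phi)$ is a monopole. The pair has
a \emph{singularity of weight} $\lambda:U(1)\to G$ if, in some local model,
$\tilde A$ extends smoothly to an equivariant bundle over $B^4$ on whose central
fibre the circle acts by a conjugate of $\lambda$. In that case
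$\psi=\mathcal L_\xi-\nabla^{\tilde A}_\xi$ is smooth on $B^4$, and so
\begin{equation}\label{eq:sing}
2r\Phi\to-\dot\lambda\quad\text{as }r\to0,\text{ up to conjugation},
\end{equation}
where $\dot\lambda\in\mathfrak g$ generates $\lambda$. Thus $|\Phi|=O(1/r)$, and
the weight does not depend on the model.

All bundles $E\to Y-S$ come with a trivialisation over $\Sigma\times0$, and the
boundary conditions are
\begin{equation}\label{eq:bou}
A|_{\Sigma\times0}\ \text{is the product connection},\qquad
\Phi|_{\Sigma\times1}=0.
\end{equation}

\begin{defn}
$\z=\z(\lambda_1,y_1,\dots,\lambda_k,y_k)$ is the space of monopoles on $Y-S$
that satisfy \eqref{eq:bou} and have weight $\lambda_i$ at $y_i$, modulo
isomorphisms preserving the trivialisation over $\Sigma\times0$.
\end{defn}

We topologise $\z$ by uniform convergence on compact subsets of $Y-S$. The proof
will show that $C^\infty$ convergence of the lifts gives the same topology.

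A Hecke modification of the trivial bundle at $z_i$ is a holomorphic
$G^c$-bundle over $\Sigma$ with a holomorphic frame $\sigma$ over $\Sigma-z_i$.
A holomorphic frame near $z_i$ has the form $\sigma\gamma$, and the modification
is classified by $\gamma$ up to changes of that frame. Let $\oo$ and $\kk$ be the
rings of holomorphic and meromorphic germs in a coordinate $z$ centred at $z_i$.

\begin{defn}
The space of Hecke modifications of weight $\lambda$ at $z_i$ is the orbit
$\y(\lambda,z_i)=G^c(\oo)\cdot\lambda(z)$ in the affine Grassmannian
$G^c(\kk)/G^c(\oo)$.
\end{defn}

Kapustin and Witten \cite{KW} used the complex equation in \eqref{eq:bog} to
attach Hecke modifications $\f(A,\Phi)$ to a monopole. Since $\mu$ is a moment
map, they expected $\f$ to be a bijection. Norbury confirmed this
\cite[Theorems 1 and 2]{Nor}.

\begin{theorem}\label{th:main}
For every compact Lie group $G$ and all weights $\lambda_1,\dots,\lambda_k$, the
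map $\f$ is a homeomorphism from $\z(\lambda_1,y_1,\dots,\lambda_k,y_k)$ onto
$\y(\lambda_1,z_1)\times\dots\times\y(\lambda_k,z_k)$.
\end{theorem}

There are two existence proofs in \cite{Nor}. One is a continuity method, which
needs an index computation and an analysis of bubbling. The other appeals to the
solution of the Hermitian Yang--Mills boundary value problem by Donaldson and
Simpson \cite{Don92,Sim}, and hence to the existence and convergence of a
nonlinear heat flow. Later treatments of this and related correspondences
\cite{CH,HW}, including the recent announcement \cite{Ear}, also draw their
solutions from Donaldson or Simpson.

Our proof uses none of these results. We write down a pair $B$ with the required
Hecke modifications and move it by complex gauge transformations $g(\tau)$
chosen so that
\[
\mu(g(\tau)\cdot B)=(1-\tau)\,\mu(B).
\]
This amounts to an ODE $\dot g=s(g)g$, where $s(g)$ solves a \emph{linear}
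Poisson equation with a fixed right hand side. The maximum principle bounds
$|s(g)|$ independently of $g$. Interpolation then shows that the vector field
grows at most linearly in each Sobolev norm, so the solution reaches $\tau=1$.
The same argument gives smoothness at the singular points upstairs and
continuity of $\f^{-1}$. That $\f$ respects weights, which \cite{Nor} proves by
an asymptotic analysis, follows from existence and uniqueness.

Several ingredients are borrowed. The ODE is the continuous form of Newton's
method \cite{Dav}, and the product estimate in Lemma~\ref{th:tame} is of Moser's
type \cite{Mos}. The uniqueness argument is that of \cite{Don85,Nor}, in the
logarithmic form used by Simpson \cite{Sim} and by Mochizuki and Yoshino
\cite{MY}; it is from \cite{MY} that we take the observation that
$|\Phi|=O(1/r)$ gives all the growth control one needs. A global four-manifold
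over $Y$ appears in \cite{Nor}, though ours need not be K\"ahler. The new part is
the existence argument of Section~\ref{sec:exist}. It differs from the recent
iterative construction of Hermitian--Einstein metrics in \cite{FXYY}, each step
of which is a nonlinear elliptic problem.

\section{The map $\f$}

\subsection{Hecke modifications}
The Cartan decomposition \cite{AHH} states that every element of $G^c(\kk)$ is
$p\lambda p'$ with $p,p'\in G^c(\oo)$ and $\lambda:U(1)\to G$ a homomorphism.
(It is usually stated for connected groups and formal series. To get this
version, multiply by a constant and approximate $p$ to high order by a
convergent germ.) So every coset lies in some $\y(\lambda,z_i)$.

The coset of $\gamma$ is determined by the module $\gamma\oo^n$. On
$\y(\lambda,z_i)$ these modules lie between $z^N\oo^n$ and $z^{-N}\oo^n$ for a
fixed $N\ge1$. Thus $\y(\lambda,z_i)$, with its usual topology
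\cite[Chapter 8]{PS}, is an orbit of the algebraic group $G^c(\oo/z^{2N})$ in a
Grassmannian of subspaces of $z^{-N}\oo^n/z^N\oo^n$.

\begin{lemma}\label{th:chart}
Near any point of $\y(\lambda,z_i)$ we can write $\gamma=e^{P}\lambda$, where
$\lambda$ is a fixed member of its conjugacy class and $P$ is a
$\mathfrak g^c$-valued polynomial of degree $<2N$ depending continuously on
$\gamma$.
\end{lemma}

\begin{proof}
Let the point be $p\lambda$, and write $p(0)=e^Hc$ with $H\in i\mathfrak g$ and
$c\in G$. Replacing $(p,\lambda)$ by $(pc^{-1},c\lambda c^{-1})$, we may assume
$c=1$. Since $\ad H$ has real eigenvalues, $\exp$ is a local biholomorphism at
$H$, so $P\mapsto e^P$ gives a chart of $G^c(\oo/z^{2N})$ around $p$. Now take a
local section of the orbit map.
\end{proof}

\subsection{Scattering}
Call a smooth pair on $Y-S$ \emph{admissible} if it satisfies the complex
equation in \eqref{eq:bog}, the conditions \eqref{eq:bou}, and $|\Phi|=O(1/r)$.
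Put $\ell_i=\{z_i\}\times[t_i,1]$ and let $U_i$ be small disjoint discs about
the $z_i$.

Given an admissible pair, extend the trivialisation at $t=0$ to a $G^c$-frame
$\sigma$ over $Y-\bigcup\ell_i$ by solving $D_-\sigma=0$. Likewise extend a
holomorphic $G^c$-frame over $U_i\times1$ downwards, to a frame $\sigma_i$ over
$U_i\times[0,1]-\{z_i\}\times[0,t_i]$. Both are annihilated by
$\partial^A_{\bar z}$, since this holds initially and $\partial^A_{\bar z}$
commutes with $D_-$. Hence
\[
\sigma_i=\sigma\gamma_i(z),\qquad
\gamma_i:U_i-z_i\to G^c\ \text{holomorphic}.
\]
We have $\big|\partial_t\log|\sigma^{\pm1}|\big|\le|\Phi|\le C/(|z|+|t-t_i|)$
over $U_i$, and the same for $\sigma_i$. Integrating from $t=0$ and from $t=1$
gives an $M$ such that, near $y_i$,
\begin{equation}\label{eq:growth}
|\sigma^{\pm1}|=O(r^{-M})\ \text{ for }t\le t_i,\qquad
|\sigma_i^{\pm1}|=O(r^{-M})\ \text{ for }t\ge t_i.
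\end{equation}
Taking $t=t_i$ shows that $\gamma_i\in G^c(\kk)$. We define $\f(A,\Phi)$ to be
the $k$-tuple of cosets $\gamma_iG^c(\oo)$. It does not depend on the choice of
the $\sigma_i$.

\begin{proposition}\label{th:cont}
$\f$ is continuous on the set of admissible pairs that it maps into
$\prod\y(\lambda_i,z_i)$.
\end{proposition}

\begin{proof}
Fix such a pair and a closed disc $U\subset U_i$ about $z_i$, and use primes for
a nearby pair. In the frame $\sigma_i$ over $U\times1$ we have
$\partial^{A'}_{\bar z}=\partial_{\bar z}+a$ with $a$ uniformly small. The Cauchy
transform $T$ is bounded on $C^0(U)$, so $b=1-T(ab)$ has a solution uniformly
close to $1$, and $\sigma_ib$ is an $A'$-holomorphic frame of the associated
vector bundle. The columns of $(\sigma')^{-1}\sigma_ib$ therefore generate
$\gamma_i'\oo^n$. On a circle about $z_i$ this matrix is uniformly close to
$\gamma_i$, because $\sigma'$ is close to $\sigma$ there. So its Laurent
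coefficients are close to those of $\gamma_i$. Finally,
$\gamma_i'\oo^n/z^N\oo^n$ is the image of a linear map of fixed rank whose
entries are finitely many of these coefficients.
\end{proof}

\section{Uniqueness}

\begin{proposition}\label{th:uniq}
Two admissible monopoles with the same image under $\f$ are isomorphic.
\end{proposition}

\begin{proof}
Choose the frames so that $\gamma_i=\gamma_i'$. Then
$g=\sigma'\sigma^{-1}=\sigma_i'\sigma_i^{-1}$ is an isomorphism of $G^c$-bundles
over all of $Y-S$. It equals $1$ at $t=0$, and $|g^{\pm1}|=O(r^{-2M})$ by
\eqref{eq:growth}.

Regard $g$ as a section of the Hermitian vector bundle $\operatorname{Hom}(E,E')$
with its induced monopole $(A,\Phi)$. Since $\partial^A_{\bar z}g=0=D_-g$,
\[
\partial_z|g|^2=\langle\partial_z^Ag,g\rangle,\qquad
\partial_t|g|^2=\langle D_+g,g\rangle.
\]
Differentiating again and using $\mu=0$,
\[
(\rho^{-1}\partial_{\bar z}\partial_z+\partial_t^2)|g|^2
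=\rho^{-1}|\partial_z^Ag|^2+|D_+g|^2.
\]
By Cauchy--Schwarz, $w=\log(|g|^2/n)$ is subharmonic. It vanishes at $t=0$. At
$t=1$ we have $D_+=D_-$, so $\partial_tw=0$.

Let $W$ be the sum of the Green's functions for these boundary conditions with
poles at the $y_i$. For $\epsilon>0$ the function $w-\epsilon W$ tends to
$-\infty$ at $S$, since $w\le C\log(1/r)$ there. By the maximum principle
$w\le\epsilon W$. Hence $|g|^2\le n$, and by symmetry $|g^{-1}|^2\le n$. Therefore
\[
|g^*-g^{-1}|^2=|g|^2+|g^{-1}|^2-2n\le0.
\]
As $G^c\cap U(n)=G$, the map $g$ is an isomorphism of $G$-bundles. It intertwines
the operators $\partial^A_{\bar z}$ and $D_-$, and these determine the pairs.
\end{proof}

\section{Lifting to four dimensions}

\subsection{A four-manifold over $Y$}
We first choose convenient local models. Write $\theta=V\,dt+i\omega$, and scale
$z$ so that $4\rho(0)=1$.

\begin{lemma}\label{th:model}
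There is a local model at $y_i$ with coordinates $(u,v)\in\bc^2$ in which the
action is $(\zeta u,\zeta^{-1}v)$, $z=uv$, $\pi^{-1}(\ell_i)=\{v=0\}$, and
$\theta$ has type $(1,0)$.
\end{lemma}

When $4\rho\equiv1$ this is Euclidean $\bc^2$ with $2(t-t_i)=|u|^2-|v|^2$. The
proof, which reads LeBrun's ansatz \cite{LeB} backwards, is needed only to
accommodate the curvature of $\Sigma$.

\begin{proof}
On the unit ball solve $\det(\varphi_{j\bar l})=4\rho(\epsilon^2uv)$ with
boundary value $1$. For $\epsilon=0$ a solution is $|u|^2+|v|^2$, and the
linearisation there is a multiple of the Laplacian. For small $\epsilon$ the
implicit function theorem gives an invariant $C^{2,\alpha}$ solution close to
this one, which is smooth by elliptic regularity. After rescaling,
$\Omega=\frac i2\partial\bar\partial\varphi$ is an invariant K\"ahler form on a
small ball, with determinant $4\rho(uv)$.

Put $z=uv$, $t=t_i+\frac12(u\varphi_u-v\varphi_v)$, $V=|\xi|^{-2}$ and
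$\omega=V\langle\xi,\cdot\rangle$. Then $dt=-\iota_\xi\Omega$. It follows that
$\theta$ has type $(1,0)$, and that $t$ increases strictly along the curves
$(e^xu,e^{-x}v)$. So $\pi=(z,t)$ separates orbits and identifies $B^4/U(1)$ with
a neighbourhood of $y_i$, with $\{v=0\}$ over $\ell_i$.

Away from the origin, contraction with $\xi$ shows that
$\theta\wedge dz=du\wedge dv$. The kernels of $dz$ and $\theta$ are $\bc\xi$ and
its orthogonal complement, so the metric is $c|dz|^2+V^{-1}|\theta|^2$, and its
determinant gives $c=4\rho V$. This is \eqref{eq:gh}. The equations
$d(\theta\wedge dz)=0$ and $d\Omega=0$ say that the real 2-form $d\omega-*dV$ on
$B^3-y_i$ has zero product with $dz$ and with $dt$, so it vanishes. Finally, the
metric at the origin is $a|du|^2+a^{-1}|dv|^2$ for some $a>0$. To leading order
$2(t-t_i)=a|u|^2-a^{-1}|v|^2$, and so $V^{-1}\sim a|u|^2+a^{-1}|v|^2\sim2r$.
\end{proof}

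Since $H^3(Y;\mathbb Z)=0$, the Mayer--Vietoris sequence shows that the $k$ Hopf
bundles extend to a circle bundle over $Y-S$. Adding the fixed points gives a
compact four-manifold $X\to Y$, with boundary components $\partial_0X$ and
$\partial_1X$ over $t=0$ and $t=1$. Shrink the balls and extend the positive
function $V$ and the connection form $\omega$ in any way. Then \eqref{eq:gh} is a
smooth metric on $X$, and declaring $dz$ and $\theta$ to have type $(1,0)$ gives
a smooth almost complex structure. Pairs lift to $X$ by the same formula as
before. On invariant sections the lifted connection is
\begin{equation}\label{eq:lift}
\nabla=d^A-V^{-1}\omega\,\Phi
=dz\,\partial_z^A+d\bar z\,\partial^A_{\bar z}
+\tfrac1{2V}\big(\theta\,D_++\bar\theta\,D_-\big).
\end{equation}
For an invariant section $s$ of the adjoint bundle,
$V|\nabla s|^2=|d^As|^2+|[\Phi,s]|^2$. The volume form of $X$ is
$V\,\mathrm{vol}_Y\wedge\omega$, so integration by parts gives
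\begin{equation}\label{eq:lap}
V\,\nabla^*\nabla s=(d^A)^*d^As-[\Phi,[\Phi,s]].
\end{equation}

A $G^c$ gauge transformation $g$ acts on pairs by conjugating
$\partial^A_{\bar z},D_-$ by $g$ and $\partial^A_z,D_+$ by $(g^*)^{-1}$. This
preserves the complex equation. By \eqref{eq:lift} it changes the lift to
\begin{equation}\label{eq:act}
\nabla_g=\nabla+a,\qquad a=(g^*)^{-1}\nabla^{1,0}g^*-(\nabla^{0,1}g)g^{-1}.
\end{equation}

\subsection{An initial pair}
Fix homomorphisms $\lambda_i$, and let $P=(P_1,\dots,P_k)$ range over
$\mathfrak g^c$-valued polynomials of bounded degree.

\begin{lemma}\label{th:start}
There are admissible pairs $B_P$ with $\f(B_P)=(e^{P_i}\lambda_i)_i$ whose lifts
are smooth connections on a single equivariant bundle $\tilde E\to X$ of weights
$\lambda_i$. The lifts depend smoothly on $P$ and are flat near the fixed points,
and the operator $\partial_t^A$ along $t=1$ does not depend on $P$.
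\end{lemma}

\begin{proof}
We treat each $y_i$ separately, dropping the index from $\lambda_i$ and $P_i$.
We may assume $B^3\subset U_i\times(0,1)$. Take a partition of unity
$\eta_1,\eta_2,\eta_3$ on $Y$, independent of $t$ near $t=1$, subordinate to the
cover $B^3$, $U_i\times(t_i,1]$, $Y-\ell_i$. On $Y-\ell_i$ put
\[
h=\lambda\big(|v|^{\eta_1}|z|^{\eta_2}\big)^{-1}e^{-(\eta_1+\eta_2)P}.
\]
This equals $1$ outside a compact subset of $U_i\times(0,1]$. Let $B_P$ be the
result of applying these $k$ gauge transformations to the trivial pair $(d,0)$.
It solves the complex equation, with $\sigma=h$ over $U_i$. It is trivial near
$t=0$, and near $t=1$ it has $D_-=\partial_t$, that is, $A_t=\Phi=0$.

Now change gauge by the $G$-valued maps $\lambda(|z|/z)$ and $\lambda(|v|/v)$:
\begin{align*}
\lambda(|z|/z)\,h&=\lambda(|u|^{\eta_1})\,\big(e^P\lambda(z)\big)^{-1}
&&\text{near }\ell_i-y_i,\\
\lambda(|v|/v)\,h&=\big(e^P\lambda(v)\big)^{-1}
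&&\text{near the fixed point in }X.
\end{align*}
The inverted factors on the right are holomorphic, so they fix the trivial
connection. In the first gauge $B_P$ is therefore
$\lambda(|u|^{\eta_1})\cdot(d,0)$, which is smooth across $\ell_i-y_i$. In the
second its lift is trivial. Neither expression involves $P$.

These two gauges differ by $\lambda(u/|u|)$, which is smooth where $t>t_i$, so
they extend the bundle over $X$. In the second gauge the circle acts by
$\lambda$. In the first, $\sigma e^P\lambda(z)=\lambda(|u|^{\eta_1})$ is a smooth
frame across $\ell_i-y_i$, so $\gamma_i=e^P\lambda$. The bound on $\Phi$ follows
from \eqref{eq:sing}.
\end{proof}

\section{Existence}\label{sec:exist}

Let $\nabla$ be the lift of $B=B_P$, and let $\nu$ be the normal to
$\partial X$. Write $\|\cdot\|_m$ for the Sobolev norm of $L^2_m(X)$. We take
$m\ge5$, so that $L^2_m\subset C^2$ and $L^2_{m-2}$ is an algebra. All sections
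below are circle invariant.

Let $\g^c_m$ be the Hilbert Lie group of $L^2_m$ complex gauge transformations
$g$ of $\tilde E$, and $\hh_m$ the space of $L^2_m$ sections $s$ of
$i\ad\tilde E$, subject to
\[
g=1,\ \ s=0\quad\text{on }\partial_0X,\qquad\qquad
\nabla_\nu g=0,\ \ \nabla_\nu s=0\quad\text{on }\partial_1X.
\]
Since $\nabla_\nu=V^{-1/2}\partial_t^A$ on $\partial_1X$, these spaces do not
depend on $P$. An element of $\g_m^c$ leaves $\partial^A_{\bar z}$ unchanged at
$t=0$ and $D_-$ unchanged at $t=1$, so it preserves \eqref{eq:bou}. It replaces
$\sigma,\sigma_i$ by $g\sigma,g\sigma_i$. Hence for smooth $g\in\g^c_m$ the pair
$g\cdot B$ is admissible, has weights $\lambda_i$, and has the same image under
$\f$ as $B$. It remains to solve $\mu(g\cdot B)=0$.

\subsection{Linearisation}
Put $\Delta_g=\nabla_g^*\nabla_g$.

\begin{lemma}\label{th:lin}
If a path in $\g^c_m$ satisfies $\dot g=sg$ with $s\in\hh_m$, then
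\begin{equation}\label{eq:var}
\frac d{d\tau}\,\mu(g\cdot B)=V\Delta_gs.
\end{equation}
For every $g\in\g^c_m$ the map $\Delta_g:\hh_m\to L^2_{m-2}(i\ad\tilde E)$ is an
isomorphism, and
\begin{equation}\label{eq:sup}
\|s\|_\infty\le C_0\|\Delta_gs\|_\infty\qquad(s\in\hh_m),
\end{equation}
where $C_0$ depends only on $X$.
\end{lemma}

\begin{proof}
Write $g\cdot B=(A,\Phi)$. As $s^*=s$, the operators $\partial^A_{\bar z}$,
$D_-$, $\partial_z^A$, $D_+$ have $\tau$-derivatives $-\partial^A_{\bar z}s$,
$-D_-s$, $\partial^A_zs$, $D_+s$. Hence
\[
\dot\mu=-\tfrac12\big(\rho^{-1}(\partial^A_{\bar z}\partial^A_z
+\partial^A_z\partial^A_{\bar z})+D_-D_++D_+D_-\big)s
=(d^A)^*d^As-[\Phi,[\Phi,s]],
\]
and \eqref{eq:var} follows from \eqref{eq:lap}.

Let $\chi$ solve $d^*d\chi=1$ on $X$, with $\chi=0$ on $\partial_0X$ and
$\partial_\nu\chi=0$ on $\partial_1X$. The function $|s|^2$ satisfies the same
boundary conditions, and
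\[
d^*d|s|^2=2\langle\Delta_gs,s\rangle-2|\nabla_gs|^2
\le2\|\Delta_gs\|_\infty\|s\|_\infty.
\]
The maximum principle gives $|s|^2\le2\|\Delta_gs\|_\infty\|s\|_\infty\,\chi$,
which proves \eqref{eq:sup}.

The operator $\Delta_1=\nabla^*\nabla$ has smooth coefficients, a Dirichlet
condition on one boundary component and a Neumann condition on the other. It is
an isomorphism by standard linear theory \cite[Chapter 5]{Tay}; this persists on
invariant sections because $\Delta_1$ commutes with the circle action. With $a$
as in \eqref{eq:act}, in an orthonormal frame,
\begin{equation}\label{eq:diff}
(\Delta_g-\Delta_1)s=[\nabla^*a,s]
-\textstyle\sum_j\big(2[a_j,\nabla_js]+[a_j,[a_j,s]]\big).
\end{equation}
This is bounded from $L^2_{m-1}$ to $L^2_{m-2}$, hence compact on $\hh_m$. As
$\Delta_g$ is injective by \eqref{eq:sup}, the Fredholm alternative shows that
it is an isomorphism.
\end{proof}

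\subsection{Newton's method}
The section $f=V^{-1}\mu(B)$ vanishes near the fixed points, where $\nabla$ is
flat, so it is smooth on $X$. Define
\[
s(g)=-\Delta_g^{-1}f\in\hh_m.
\]
By \eqref{eq:act} and \eqref{eq:diff} this depends smoothly on $(g,P)$. By
\eqref{eq:sup}, $|s(g)|\le C_0\|f\|_\infty$ for all $g$.

\begin{lemma}\label{th:tame}
If $g\in\g^c_m$ and $|g^{\pm1}|\le R$, then $\|s(g)g\|_m\le C(1+\|g\|_m)$, where
$C$ depends on $R$, $m$ and $B$ but not on $g$.
\end{lemma}

\begin{proof}
Put $s=s(g)$, $\Gamma=1+\|g\|_m$ and $q=\|s\|_m/\Gamma$. The Gagliardo--Nirenberg
inequality \cite{Nir} states that
\[
\|\nabla^jw\|_{L^{2m/j}}\le C\|w\|_\infty^{1-j/m}\|w\|_m^{j/m},\qquad
0\le j\le m.
\]
Since $g$ and $s$ are uniformly bounded, H\"older's inequality gives
\begin{equation}\label{eq:prod}
\big\|\,|\nabla^{j_1}g|\cdots|\nabla^{j_l}g|\,|\nabla^js|\,\big\|_{L^2}
\le C\,\Gamma^{1-j/m}\|s\|_m^{j/m}=C\,\Gamma q^{j/m}
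\end{equation}
whenever $j_1+\dots+j_l+j\le m$.

Substitute \eqref{eq:act} into \eqref{eq:diff} and differentiate at most $m-2$
times. Because $|g^{-1}|\le R$, each resulting term is bounded pointwise by a
constant times a product as in \eqref{eq:prod}, with $j\le m-1$. Therefore
\[
\Gamma q=\|s\|_m\le C\|\Delta_1s\|_{m-2}
=C\|f+(\Delta_g-\Delta_1)s\|_{m-2}\le C\,\Gamma\sum_{j=0}^{m-1}q^{j/m}.
\]
All the exponents on the right are less than $1$, so $q\le C$. The Leibniz rule
and \eqref{eq:prod} now give $\|sg\|_m\le C\Gamma$.
\end{proof}

\begin{proposition}\label{th:exist}
For each $P$ there is a monopole with weights $\lambda_i$, satisfying
\eqref{eq:bou}, whose image under $\f$ is $(e^{P_i}\lambda_i)_i$. Its lift to $X$
depends continuously on $P$ in the $C^\infty$ topology.
\end{proposition}

\begin{proof}
Consider the maximal solution in $\g^c_m$ of
\[
\dot g=s(g)\,g,\qquad g(0)=1.
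\]
For $\tau\le1$, the uniform bound on $|s(g)|$ bounds $|g|$ and $|g^{-1}|$.
Lemma~\ref{th:tame} and Gronwall's inequality then bound $\|g\|_m$ and
$\|\dot g\|_m$. If the solution ended at a time $\tau_0\le1$, it would thus
converge in $L^2_m$ as $\tau\to\tau_0$. The limit would lie in $\g^c_m$, since
$|g^{-1}|$ is bounded, and the solution could be continued. So it exists on
$[0,1]$.

Solutions for different $m$ agree by uniqueness for ODEs, so $g(1)$ is smooth on
$X$. By continuous dependence on parameters, it is continuous in $P$ in every
$L^2_m$. Finally \eqref{eq:var} gives
$\frac d{d\tau}\mu(g\cdot B)=-Vf=-\mu(B)$, so $\mu(g(1)\cdot B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A monopole in $\z$ is admissible, so its image under $\f$ lies in
$\prod\y(\lambda_i',z_i)$ for some $\lambda_i'$. By Lemma~\ref{th:chart} and
Proposition~\ref{th:exist}, some monopole with weights $\lambda_i'$ has the same
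image. The two are isomorphic by Proposition~\ref{th:uniq}, so $\lambda_i'$ is
conjugate to $\lambda_i$ by \eqref{eq:sing}. Thus $\f$ maps $\z$ into
$\prod\y(\lambda_i,z_i)$. It is continuous by Proposition~\ref{th:cont} and
injective by Proposition~\ref{th:uniq}. By Lemma~\ref{th:chart} and
Proposition~\ref{th:exist} it has a continuous right inverse near every point of
the target. Hence it is a homeomorphism.
\end{proof}

\noindent\emph{Notes.}
\begin{enumerate}
\item[1.] We proved that $\f$ is continuous for locally uniform convergence on
$Y-S$, and that $\f^{-1}$ is continuous for $C^\infty$ convergence on $X$. So the
theorem holds for both topologies on $\z$, and for any topology between them.

\item[2.] The last proof shows that every admissible monopole has singularities
of some weights $\lambda_i$. So $\z$ is unchanged if the singularities are
defined by \eqref{eq:sing} alone. Compare the local Euclidean result of
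\cite{MY}, which is deduced there from Donaldson's theorem.
\end{enumerate}

\end{document}
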